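\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Badly Approximable Affine Forms]{The Dimension of Badly Approximable Affine Forms with a Fixed Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

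\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We study the real $m\times n$ matrices that are $\eps$-badly approximable for a fixed target $b\in\RR^m$, with respect to arbitrary weights.

We prove that the Hausdorff and packing dimensions of this set are $mn-c(b)\eps+O(\eps^{1+\eta})$. The constant $c(b)$ is explicit and depends on the target only through its order in $\RR^m/\ZZ^m$. The error term is uniform in $b$, and no Diophantine condition is imposed.

This extends the asymptotic formulae of Hensley and Simmons from the target $0$ to all targets. For equal weights it gives the sharp form of a bound of Kim, Kim and Lim. It also settles the case of unequal weights, which their theorem leaves open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Badly Approximable Affine Forms}
Fix positive integers $m,n$ and set $d\coloneqq m+n$. Fix weights
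\begin{equation*}
r_1\geq\dots\geq r_m>0,\qquad s_1\geq\dots\geq s_n>0,\qquad \sum_i r_i=\sum_l s_l=1.
\end{equation*}
They define the quasi-norms $|x|_r\coloneqq\max_i|x_i|^{1/r_i}$ on $\RR^m$ and $|y|_s\coloneqq\max_l|y_l|^{1/s_l}$ on $\RR^n$. Let $\Mat$ be the space of real $m\times n$ matrices. For a target $b\in\RR^m$ and $\eps>0$ define
\begin{equation*}
\Bad^b(\eps)\coloneqq\Big\{A\in\Mat \;\Big|\; \liminf_{q\in\ZZ^n,\ |q|\to\infty}\ |q|_s\min_{p\in\ZZ^m}|Aq+p-b|_r\geq\eps\Big\}.
\end{equation*}
The basic example is $m=n=1$, where the condition reads $\liminf|q|\,\|q\alpha-b\|\geq\eps$. We ask how the dimension of $\Bad^b(\eps)$ depends on $\eps$. All dimensions are taken in the Euclidean metric.

For $b=0$ this question goes back to Jarn\'ik \cite{Jarnik}. When $m=n=1$, Kurzweil \cite{Kurzweil} showed that the codimension has order $\eps$, and it follows from the work of Hensley \cite{Hensley} that it is asymptotic to $6\eps/\pi^2$. For matrices with equal weights Broderick and Kleinbock \cite{BK} gave upper and lower bounds, and Simmons \cite{Simmons} proved
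\begin{equation}\label{eq:simmons}
\dim_H\Bad^0(\eps)=mn-\frac{2^{d-1}}{\zeta(d)}\,\frac{mn}{m+n}\,\eps+o(\eps).
\end{equation}
Kleinbock and Mirzadeh \cite{KM} bounded the codimension from below for general weights.

Less is known when $b\neq0$. For equal weights the union of the sets $\Bad^b(\eps)$ over $\eps>0$ has full dimension, by a theorem of Einsiedler and Tseng \cite{ET}. Kim and Lim \cite{KL} and Kim, Kim and Lim \cite{KKL} showed that no single one of these sets does. The bound of \cite{KKL} has the form
\begin{equation}\label{eq:KKL}
\dim_H\Bad^b(\eps)\leq mn-c_0\eps^{M_0}
\end{equation}
with constants $c_0,M_0>0$, and it is proved for equal weights only. This leaves two problems: to find the true order of the codimension, and to decide whether it is positive for unequal weights.

\subsection{The Dimension Formula}
We solve both problems by proving an asymptotic formula. For positive integers $N$ and $k$ put
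\begin{equation*}
\omega_N(k)\coloneqq
\begin{cases}
1 & \textrm{if } k<N/2,\\
1/2 & \textrm{if } k=1 \textrm{ and } N\leq2,\\
0 & \textrm{otherwise,}
\end{cases}
\qquad
\rho(N)\coloneqq\frac{\sum_{(k,N)=1}\omega_N(k)k^{-d}}{\sum_{(k,N)=1}k^{-d}},
\end{equation*}
and put $\rho(\infty)\coloneqq1$. For finite $N$ we have $1/(2\zeta(2))\leq\rho(N)<1$ and $\rho(N)=1+O(1/N)$.

\begin{thm*}[Theorem \ref{thm:main}]
Let $b\in\RR^m$ have order $N\in\mathbb{N}\cup\{\infty\}$ in $\RR^m/\ZZ^m$. As $\eps\to0$, the Hausdorff dimension and the packing dimension of $\Bad^b(\eps)$ are both
\begin{equation*}
mn-\frac{2^d\rho(N)}{r_1+s_1}\,\eps+O(\eps^{1+\eta}),\qquad \eta\coloneqq\frac{r_m^2s_n}{400d^3}.
\end{equation*}
The implied constant and the admissible range of $\eps$ depend only on the weights.
\end{thm*}

For $m=n=1$ the codimension is therefore asymptotic to $6\eps/\pi^2$ if $b=0$, to $8\eps/\pi^2$ if $b=1/2$, and to $2\eps$ for every irrational $b$.

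The theorem shows that for small $\eps$ one can take $M_0=1$ in \eqref{eq:KKL}, and no smaller exponent. Since $\Bad^b(\eps)$ decreases with $\eps$, it also shows that this set has less than full dimension for all weights, all $b$ and all $\eps>0$. For $b=0$ it extends \eqref{eq:simmons} to all weights, with a power saving.

The main feature of the result is its uniformity in $b$. The problem concerns a diagonal flow on the space of affine lattices. There, expanding horospheres have different limits for rational and irrational shifts \cite{MS}, and the rate of convergence depends on the Diophantine type of the shift \cite{Strombergsson,Kim}. In contrast, our error term is the same for a Liouville target as for a generic one.

The weak point is the exponent $\eta$, which we have not tried to optimize. For $m=n=1$ and $b=0$ the expansion in \cite{Hensley} is much more precise. We also do not treat the companion problem in which $A$ is fixed and $b$ varies, for which see \cite{LSS,BKLR,KKL}.

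\subsection{Survival Probabilities}
The proof of \eqref{eq:KKL} uses an effective form of entropy rigidity. Our proof uses only the geometry of numbers and martingales. Each pair $(p,q)$ forbids an open set of matrices, which we call a hole. As in \cite{Simmons}, the dimension is read off from the proportion of a small box that the holes remove during a long stretch of time.

The total measure of the holes is given by a count of points of an affine lattice in a region that is large in every direction. Such a count is insensitive to the shift (\S\ref{sec:cells}). The shift matters only for the overlaps between holes. We bound these pairwise, as is customary in metric Diophantine approximation \cite{Schmidt}. Apart from nested holes, a significant overlap forces a small multiple of the affine lattice to contain a very short vector. The same count shows that this is rare, unless such a vector was present at the start (\S\ref{sec:block}).

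It remains to show that the surviving matrices cannot profit from spending long periods near the cusp or near torsion points. This is a large deviation estimate, which we prove in \S\ref{sec:upper} by weighting with a height function, in the manner of \cite{EMM,KKLM}.

For the lower bound we construct in \S\ref{sec:lower} a measure of the type used for self-affine carpets \cite{McMullen}. Nearly every hole is thin in the direction of the entry $A_{11}$, which is expanded fastest. It can therefore be avoided at the expense of that entry alone. This accounts for the denominator $r_1+s_1$.

\section{Cells and Holes}\label{sec:cells}
\subsection{Standing Assumptions}
We write $|\cdot|$ for the supremum norm. Notice that $|x|_r\leq|x|$ if $|x|\leq1$, that $|x|_r\geq|x|$ if $|x|\geq1$, and that $\vol\{x\mid|x|_r<\delta\}=2^m\delta$. The analogous facts hold for $|\cdot|_s$. Implied constants depend only on the weights unless stated otherwise. Times $t,j,\ell$ are integers.

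It costs nothing to shift $q$ as well as $p$. Fix $\beta\in\RR^d=\RR^m\times\RR^n$, let $N$ be its order in $\RR^d/\ZZ^d$, and set
\begin{equation*}
Z\coloneqq\ZZ^d+\beta,\qquad \kappa\coloneqq2^d\rho(N),\qquad\lambda\coloneqq r_1+s_1.
\end{equation*}

\begin{defi}
The \emph{hole} of a vector $v=(p,q)\in\RR^d$ with $q\neq0$ is the open set
\begin{equation*}
R_\eps(v)\coloneqq\left\{A\in\Mat\mid |q|_s\,|p+Aq|_r<\eps\right\}.
\end{equation*}
The \emph{generation} of $v$ is the integer $j$ with $e^j\leq|q|_s<e^{j+1}$. For $\Gamma\subset\RR^d$ we denote by $\Gamma_j$ the set of its vectors of generation $j$.

Let $\Bad_\beta(\eps)$ be the set of matrices which, for each $\eps'<\eps$, lie in $R_{\eps'}(v)$ for only finitely many $v\in Z$. Thus $\Bad^b(\eps)=\Bad_{(-b,0)}(\eps)$.
\end{defi}

\subsection{Renormalization}
Let $g_t\coloneqq\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt})$ and $u_A(x,y)\coloneqq(x+Ay,y)$.

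\begin{defi}
For $t\geq0$ let $\mathcal{P}_t$ be the partition of $\Mat$ into products of half-open dyadic intervals, where the interval for the entry $(i,l)$ has length $2^{-\lceil(r_i+s_l)t/\log2\rceil}$. Its atoms are called \emph{cells}. For $Q\in\mathcal{P}_t$ with lowest corner $A_Q$ put $h_Q\coloneqq g_tu_{A_Q}$. We write $\PP_Q$ and $\EE_Q$ for the normalized Lebesgue measure on $Q$ and its expectation.
\end{defi}

The partitions are nested, and a cell is always considered together with its time $t$. For $A\in Q\in\mathcal{P}_t$ we have
\begin{equation*}
g_tu_A=u_Bh_Q,\qquad B_{il}\coloneqq e^{(r_i+s_l)t}(A-A_Q)_{il}.
\end{equation*}
Under $\PP_Q$ the matrix $B$ is uniform in a box $\mathcal{B}=\prod[0,c_{il})$ with $1/2<c_{il}\leq1$. The maps $u_B^{\pm1}$ have norm at most $n+1$. If $v=(p,q)$ and $h_Qv=(x,y)$ then $|y|_s=e^{-t}|q|_s$, and
\begin{equation*}
A\in R_\eps(v)\iff|y|_s\,|x+By|_r<\eps.
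\end{equation*}

\begin{defi}
The \emph{height} of a cell $Q$ with respect to a coset $\Gamma\subset\RR^d$ of $\ZZ^d$ is
\begin{equation*}
H_\Gamma(Q)\coloneqq\max\Big(1,\max_{v\in\Gamma\setminus\{0\}}|h_Qv|^{-1}\Big).
\end{equation*}
We abbreviate $H\coloneqq H_{\ZZ^d}$. We write $H_{\Gamma,t}(A)$ and $H_t(A)$ for the heights of the cell of $\mathcal{P}_t$ containing $A$.
\end{defi}

The following three facts are used throughout.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $Q'\in\mathcal{P}_{t+\ell}$ lies in $Q\in\mathcal{P}_t$ then $H_\Gamma(Q')\ll e^\ell H_\Gamma(Q)$. Indeed, $h_{Q'}=g_\ell u_Bh_Q$ with $B\in\mathcal{B}$.
\item\label{F2} A box with all sides at least $1$ contains $O(H(Q)^d)$ points of $h_Q\Gamma$ per unit volume, because these points are $1/H(Q)$-separated. By Minkowski's second theorem, $h_Q\ZZ^d$ has a fundamental domain within distance $O(H(Q)^d)$ of the origin.
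\item\label{F3} Let $\eps\leq1$, $Q\in\mathcal{P}_j$ and $v\in Z_j$, and suppose $R_\eps(v)$ meets $Q$. Then $h_Qv=(x,y)$ satisfies $1\leq|y|\leq e$ and $|x|\ll1$. Consequently $\PP_Q(R_\eps(v))\ll\eps$, and there are $O(H(Q)^d)$ such $v$.
\end{enumerate}

\subsection{The First Moment}
The next estimate does not depend on which coset is chosen. All the uniformity in the target comes from this.

\begin{lem}\label{lem:first}
Let $Q\in\mathcal{P}_t$ and $\ell\geq0$, and let $\Gamma\subset\RR^d$ be a coset of $k\ZZ^d$. Assume that $\sigma\coloneqq kH(Q)^de^{-s_n\ell}$ is smaller than a suitable constant. Then for every $\eps>0$
\begin{equation*}
\sum_{v\in\Gamma_{t+\ell}}\PP_Q(R_\eps(v))=2^d\eps k^{-d}\,(1+O(\sigma)).
\end{equation*}
For $0<\delta\leq1$, the vectors with $|q_1|\leq\delta e^{s_1(t+\ell)}$ contribute $O(\eps k^{-d}(\delta+\sigma))$ to this sum.
\end{lem}
\begin{proof}
We replace the sum by an integral, using a small change of $B$ to compensate for a displacement of the vector.

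By \ref{F2}, the lattice $kh_Q\ZZ^d$ has a fundamental domain $F$ of volume $k^d$ within distance $O(\sigma e^{s_n\ell})$ of the origin. Let $(x,y)=h_Qv$ with $v\in\Gamma_{t+\ell}$, and let $(x',y')\in(x,y)+F$. As $|y|_s\geq e^\ell$, we have $|y'_l-y_l|\ll\sigma|y|_s^{s_l}$ for all $l$. Hence
\begin{equation}\label{eq:quasi}
|y'|_s=(1+O(\sigma))|y|_s.
\end{equation}

Choose $l$ with $|y_l|=|y|\geq e^{s_n\ell}$. Let $\Psi(B)$ be obtained from $B$ by adding the vector $\big(x-x'+B(y-y')\big)/y'_l$ to its $l$-th column. Then
\begin{equation*}
x'+\Psi(B)y'=x+By.
\end{equation*}
The map $\Psi$ is affine with Jacobian $(y_l/y'_l)^m=1+O(\sigma)$. Both $\Psi$ and its inverse move matrices with entries in $[-2,2]$ by $O(\sigma)$. So for a suitable constant $C$ we have $\mathcal{B}^-\subset\Psi(\mathcal{B})\subset\mathcal{B}^+$, where $\mathcal{B}^\pm$ is $\mathcal{B}$ enlarged or shrunk by $C\sigma$ on every side. It follows that $\vol(\mathcal{B})\PP_Q(R_\eps(v))$ lies between the two numbers
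\begin{equation}\label{eq:sandwich}
(1\pm C\sigma)\vol\left\{B\in\mathcal{B}^\pm\mid|y'|_s\,|x'+By'|_r<(1\pm C\sigma)\eps\right\}.
\end{equation}

Integrate over $(x',y')\in h_Qv+F$ and sum over $v$. These translates of $F$ are disjoint. By \eqref{eq:quasi}, and the same estimate with $y$ and $y'$ exchanged, their union contains $\RR^m\times S^-$ and is contained in $\RR^m\times S^+$, where
\begin{equation*}
S^\pm\coloneqq\left\{y'\mid(1\mp C\sigma)e^\ell\leq|y'|_s\leq(1\pm C\sigma)e^{\ell+1}\right\}.
\end{equation*}
The integral of \eqref{eq:sandwich} over $x'\in\RR^m$ is $(1+O(\sigma))\vol(\mathcal{B})\,2^m\eps/|y'|_s$. Moreover $\int_{S^\pm}|y'|_s^{-1}\,\mathrm{d}y'=2^n(1+O(\sigma))$. This proves the first claim.

For the second claim we may restrict to the part of $S^+$ where $|y'_1|\leq(\delta+C\sigma)e^{s_1\ell}$. Its volume is $O((\delta+\sigma)e^\ell)$.
\end{proof}

\subsection{Return from the Cusp}
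From now on set
\begin{equation*}
a\coloneqq\frac{r_ms_n}{4d^2}\leq\frac1{16}.
\end{equation*}

\begin{lem}\label{lem:return}
Let $\Gamma$ be a coset of $\ZZ^d$, and let $Q\in\mathcal{P}_t$ and $\ell\geq0$ satisfy $H(Q),H_\Gamma(Q)\leq e^{a\ell}$. Then for all $K\geq1$
\begin{equation*}
\PP_Q\left(H_{\Gamma,t+\ell}>K\right)\ll K^{-2}+e^{-a\ell}.
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $\ell$ is large and that $\delta\coloneqq(n+1)/K\leq1$. If $H_{\Gamma,t+\ell}(A)>K$ then $|g_{t+\ell}u_Av|<\delta$ for some non-zero $v\in\Gamma$. In terms of $(x,y)=h_Qv$ this gives
\begin{equation}\label{eq:short}
|x+By|_r<\delta e^{-\ell},\qquad|y|_s<\delta e^{\ell}.
\end{equation}
Put $\ell_1\coloneqq\lceil r_m\ell/(2d)\rceil$.

Suppose first that $v$ has generation $t+\ell'$ with $\ell'\geq\ell_1$. Then $A\in R_{\eps'}(v)$ with $\eps'=\delta e^{\ell'+1-\ell}$. Lemma \ref{lem:first} applies because $H(Q)^de^{-s_n\ell'}\leq e^{-ad\ell}$. Summing over $\ell'$ with $e^{\ell'}<\delta e^\ell$, we find that these vectors contribute $O(\delta^2)$.

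Suppose next that $|y|_s<e^{\ell_1}$. Then $|(x,y)|\ll e^{\ell_1}$, so by \ref{F2} there are $O(e^{ad\ell+r_m\ell/2})$ possibilities for $v$. We have $|x+By|\leq e^{-r_m\ell}$ by \eqref{eq:short}, whereas $|u_Bh_Qv|\gg e^{-a\ell}$. Therefore $|y|\gg e^{-a\ell}$, and for a given $v$ the event \eqref{eq:short} has probability $O(e^{(a-r_m)\ell})$. Since $a(d+2)\leq r_m/2$, these vectors contribute $O(e^{-a\ell})$.
\end{proof}

\section{Escape in One Block}\label{sec:block}
In this section we compute the proportion of a cell that is covered by the holes of $T$ consecutive generations.

\subsection{Standing Assumptions}
For the rest of the paper $\eps$ is sufficiently small in terms of the weights, and $R(v)\coloneqq R_\eps(v)$. Set
\begin{equation*}
L\coloneqq\lceil\log^2\eps\rceil,\qquad T\coloneqq\big\lceil\eps^{-r_m/(20(2d+1))}\big\rceil,\qquad M\coloneqq T^{2d+1}\asymp\eps^{-r_m/20}.
\end{equation*}
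Then $L\leq T^{1/2}$, and $e^{-L}$ decays faster than any power of $\eps$. To measure closeness to the cusp and to torsion points at once we use the height
\begin{equation*}
H^*(Q)\coloneqq\max_{k\in\ZZ,\ |k|\leq M^5}H_{\ZZ^d+k\beta}(Q)\geq H(Q).
\end{equation*}
By Lemma \ref{lem:return}, if $Q\in\mathcal{P}_t$ and $H^*(Q)\leq e^{a\ell}$ then
\begin{equation}\label{eq:tail}
\PP_Q\left(H^*_{t+\ell}>K\right)\ll M^5\left(K^{-2}+e^{-a\ell}\right).
\end{equation}

\begin{defi}
A cell $Q$ is \emph{low} if $H^*(Q)\leq e^{aL/2}$. It is \emph{regular} if $H(Q)\leq T$ and $H^*(Q)\leq M^3$.
\end{defi}

For a low cell, Lemma \ref{lem:return} and \eqref{eq:tail} apply whenever $\ell\geq L/2$. Lemma \ref{lem:first} applies with $\sigma\leq\eps$ whenever $\ell\geq L$ and $k\leq\eps^{-2}$.

\subsection{Holes in Exceptional Cells}
Let $X_j\coloneqq\sum_{v\in Z_j}\one_{R(v)}$.

\begin{lem}\label{lem:cusp}
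Let $Q\in\mathcal{P}_t$ be low and let $j\geq t+L$.
\begin{enumerate}[label=(\alph*)]
\item $\EE_QX_j=2^d\eps(1+O(\eps))$.
\item $\EE_Q\left(X_j\one_{H_j>K}\right)\ll\eps K^{-a}$ for $1\leq K\leq1/\eps$.
\item The cells of $\mathcal{P}_j$ that are not regular contribute $O(\eps T^{-a})$ to $\EE_QX_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Lemma \ref{lem:first}.

For (b) we may assume that $K$ is large. Put $\ell\coloneqq\lfloor\frac12\log K\rfloor\leq L/2$, and let $G$ be the event $H_{j-\ell}\leq e^{s_n\ell/(2d)}$. On $G$ we have $H_j\leq K$ by \ref{F1}. Lemma \ref{lem:return} gives $\PP_Q(G)=1-O(K^{-a})$. Now apply Lemma \ref{lem:first} to each cell of $\mathcal{P}_{j-\ell}$ in $G$, where $\sigma\leq e^{-s_n\ell/2}\ll K^{-a}$. This yields
\begin{equation*}
\EE_Q(X_j\one_G)=2^d\eps\left(1+O(K^{-a})\right).
\end{equation*}
Subtracting from (a) proves (b).

For (c), the cells with $H>T$ are covered by (b). On any other cell $X_j$ has mean $O(T^d\eps)$ by \ref{F3}. Finally, $\PP_Q(H^*_j>M^3)\ll1/M$ by \eqref{eq:tail}.
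\end{proof}

\subsection{Nested Holes}
If $|c|\geq1$ then $R(cv)\subset R(v)$. For a shift of small order this makes a noticeable proportion of the holes redundant.

\begin{defi}
If $N>M^5$ let $V$ consist of all $(p,q)\in Z$ with $q\neq0$. If $N\leq M^5$ let $V$ consist of one shortest such vector on each line through the origin that contains any.
\end{defi}

\begin{lem}\label{lem:reduced}
Let $Q\in\mathcal{P}_t$ be low and let $j\geq t+L$. Then
\begin{equation*}
\sum_{v\in V_j}\PP_Q(R(v))=\kappa\eps\left(1+O(T^{-a})\right).
\end{equation*}
\end{lem}
\begin{proof}
If $N>M^5$ this follows from Lemma \ref{lem:cusp}(a) and $\rho(N)=1+O(1/N)$. Assume $N\leq M^5$.

For non-zero $v\in Z$ write $Nv=k(v)w$, with $w\in\ZZ^d$ primitive and $k(v)\geq1$. The number $k(v)$ is prime to $N$, because $\beta$ has order exactly $N$. The points of $Z$ on the line $\RR v$ are the vectors $k'w/N$ with $k'\equiv k(v)\bmod N$. If $N\geq3$ the shortest of them is unique, and it equals $v$ exactly when $k(v)<N/2$. If $N\leq2$ the shortest non-zero ones are $\pm w/N$, and they have the same hole. The sum in the lemma is therefore $S(\omega_N)$, where
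\begin{equation*}
S(\phi)\coloneqq\sum_{v\in Z_j}\phi(k(v))\,\PP_Q(R(v)).
\end{equation*}

By M\"obius inversion $\omega_N(k)=\sum_{f\mid k}\gamma(f)$, where $|\gamma(f)|$ is at most the number $\tau(f)$ of divisors of $f$. Let $\omega'(k)$ be the part of this sum with $f\leq1/\eps$. For $f$ prime to $N$ the condition $f\mid k(v)$ cuts out a coset of $f\ZZ^d$, and for other $f$ it never holds. Lemma \ref{lem:first} gives
\begin{align*}
S(\omega')&=2^d\eps\Big(\sum_{f\leq1/\eps,\ (f,N)=1}\gamma(f)f^{-d}+O(\eps)\Big)=2^d\eps\left(\rho(N)+O(\eps^{1/2})\right),\\
S(\omega'^2)&\ll\eps\sum_{f,f'}\frac{\tau(f)\tau(f')}{\operatorname{lcm}(f,f')^{2}}\leq\eps\sum_k\frac{\tau(k)^4}{k^2}\ll\eps.
\end{align*}

The functions $\omega_N$ and $\omega'$ agree for $k\leq1/\eps$. Suppose $v\in Z_j$, $k(v)>1/\eps$ and $A\in R(v)$. Since $w=Nv/k(v)$ is a non-zero integer vector, \ref{F3} shows that $H_j(A)\gg k(v)/N\gg\eps^{-3/4}$. Hence $S(\one_{k>1/\eps})\ll\eps^{1+a/2}$ by Lemma \ref{lem:cusp}(b). The Cauchy--Schwarz inequality now gives $|S(\omega_N-\omega')|\ll\eps^{1+a/4}\leq\eps T^{-a}$.
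\end{proof}

\subsection{Overlaps}
\begin{lem}\label{lem:overlap}
Let $Q\in\mathcal{P}_j$ be regular. Then
\begin{equation*}
\sum_{v\in V_j}\ \sum_{j'=j}^{j+T}\ \sum_{v'\in V_{j'}\setminus\{v\}}\PP_Q\left(R(v)\cap R(v')\right)\ll\frac{\eps}{T}.
\end{equation*}
\end{lem}
\begin{proof}
By \ref{F3} only $O(T^d)$ vectors $v$ contribute. Fix one of them and write $h_Qv=(x,y)$. It suffices to bound its contribution by $O(\eps T^{-d-1})=O(T^d\eps/M)$.

\step{A single intersection.}
Choose $l$ with $|y_l|=|y|\geq1$. Let $v'$ be a vector in the sum such that $R(v)\cap R(v')$ meets $Q$. Write
\begin{equation*}
h_Qv'=(x',y'),\qquad c\coloneqq y'_l/y_l,\qquad W\coloneqq|y'-cy|,\qquad\Delta_i\coloneqq W+\eps^{r_i}|y'|.
\end{equation*}
We have $|c|\leq|y'|$ and $1\leq|y'|\leq|y'|_s<e^{T+1}$. On the intersection, the $i$-th row $B_i$ of $B$ satisfies
\begin{equation}\label{eq:rows}
|x_i+B_iy|<\eps^{r_i},\qquad|x'_i+B_iy'|<(\eps/|y'|_s)^{r_i}.
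\end{equation}
In particular
\begin{equation}\label{eq:location}
|x'_i-cx_i|\ll\Delta_i.
\end{equation}
The second condition in \eqref{eq:rows} has probability $O((\eps/|y'|_s)^{r_i}/|y'|)$. If $W>0$, the map $B_i\mapsto(B_iy,B_iy')$ has a $2\times2$ minor of absolute value $|y_l|W\geq W$. The two conditions together then have probability $O(\eps^{r_i}(\eps/|y'|_s)^{r_i}/W)$. The rows are independent, so taking the better bound in each row we get
\begin{equation}\label{eq:pair}
\PP_Q\left(R(v)\cap R(v')\right)\ll\frac{\eps^2}{|y'|_s\,\Delta_1\cdots\Delta_m}.
\end{equation}

As $y'$ ranges over a unit cube, each of $c$, $W$ and $|y'|$ varies by $O(1)$. By \eqref{eq:location} and \ref{F2}, the number of $v'$ with $y'$ in a given unit cube is
\begin{equation}\label{eq:count}
O\Big(T^d\prod_i(1+\Delta_i)\Big).
\end{equation}
We divide the vectors $v'$ into three classes.

\step{Vectors with $W\geq1$.}
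For $0\leq\ell\leq T$ the region $e^\ell\leq|y'|_s<e^{\ell+1}$ is covered by $O(e^\ell)$ unit cubes. By \eqref{eq:pair} and \eqref{eq:count} each of them contributes $O(T^d\eps^2e^{-\ell})$. The total is $O(T^{d+1}\eps^2)$.

\step{Vectors with $W<1$ and $|y'|>M$.}
Those with $U\leq|y'|<2U$ have $y'$ in one of $O(U)$ unit cubes along the line $\RR y$. The right hand side of \eqref{eq:pair} is at most $\eps U^{-m-1}$ for each of them. Their contribution is thus
\begin{equation*}
\ll T^d\eps\prod_i\left(U^{-1}+\eps^{r_i}\right)\ll T^d\eps\left(U^{-1}+\eps^{r_m}\right).
\end{equation*}
The sum over the $O(T)$ dyadic values of $U\geq M$ is $O(T^d\eps/M)$.

\step{Vectors with $W<1$ and $|y'|\leq M$.}
We claim that $W\geq M^{-10}$. Granting this, there are $O(T^dM)$ such vectors and each contributes $O(\eps^2M^{10m})$. Since $mr_m\leq1$ we have $M^{10m+2}\leq1/\eps$, so the total is again $O(T^d\eps/M)$.

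Suppose that $W<M^{-10}$. At a point $B$ of the intersection, \eqref{eq:rows} gives $|u_Bh_Q(v'-cv)|\ll W+M\eps^{r_m}$. Hence $|h_Q(v'-cv)|\ll M^{-10}$. By Dirichlet's theorem there are integers $k,k'$ with $1\leq k'\leq M^4/3$ and $|k'c-k|\leq3M^{-4}$. The vector $w\coloneqq k'v'-kv$ satisfies
\begin{equation*}
w\in\ZZ^d+(k'-k)\beta,\qquad|k'-k|\leq M^5,\qquad|h_Qw|\ll M^{-4}.
\end{equation*}
As $H^*(Q)\leq M^3$, this forces $w=0$. If $N\leq M^5$ that is impossible, because distinct vectors of $V$ are not proportional. If $N>M^5$ then $(k'-k)\beta\in\ZZ^d$ implies $k=k'$, so $v=v'$, which is also excluded.
\end{proof}

\begin{prop}\label{prop:block}
For every low cell $Q\in\mathcal{P}_t$
\begin{equation*}
\PP_Q\Big(\bigcup_{j=t+L}^{t+T-L}\ \bigcup_{v\in V_j}R(v)\Big)=\kappa\eps T\left(1+O(T^{-a})\right).
\end{equation*}
\end{prop}
\begin{proof}
The upper bound follows from Lemma \ref{lem:reduced}.

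For the lower bound, take each $v\in V_j$ in the union and remove two parts from $R(v)$. First remove the cells of $\mathcal{P}_j$ that are not regular. Then remove $R(v')$ for every other vector $v'$ in the union whose generation is at least $j$. The sets that remain are pairwise disjoint. By Lemmas \ref{lem:cusp}(c) and \ref{lem:overlap}, the total measure removed in each generation is $O(\eps T^{-a})$. The claim now follows from Lemma \ref{lem:reduced} and $L/T\leq T^{-a}$.
\end{proof}

We also need to know that a hole is essentially a union of cells after $L$ further units of time. Put $\eps^\pm\coloneqq\eps(1\pm\eps)$.

\begin{lem}\label{lem:thicken}
Let $v\in Z_j$ and $Q\in\mathcal{P}_t$ with $0\leq j\leq t-L$. If $Q$ meets $R_{\eps^-}(v)$ then $Q\subset R(v)$. If $Q$ meets $R(v)$ then $Q\subset R_{\eps^+}(v)$.
\end{lem}
\begin{proof}
Write $v=(p,q)$. On $Q$ the $i$-th coordinate of $p+Aq$ varies by at most $ne^{-r_it}\leq ne^{-r_iL}e^{-r_ij}$. The bounds that the three holes impose on this coordinate differ from each other by $\gg\eps^2e^{-r_ij}$.
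\end{proof}

\section{Large Deviations and the Upper Bound}\label{sec:upper}
Proposition \ref{prop:block} says nothing about cells that are not low. We show that the time spent in such cells does not affect the exponential rate of survival.

\begin{prop}\label{prop:survival}
There is $\theta=\kappa\eps(1+O(T^{-a}))$ with the following property. Let $Q_0\in\mathcal{P}_{t_0}$, and let $E$ be the set of $A\in Q_0$ that avoid $R_{\eps^+}(v)$ for all $v\in Z$ of generation at least $t_0$. Let $E_t$ be the union of the cells of $\mathcal{P}_t$ that meet $E$. Then
\begin{equation*}
\sup_{t\geq t_0}e^{\theta t}\vol(E_t)<\infty.
\end{equation*}
\end{prop}
\begin{proof}
We follow the cell of a random point of $Q_0$, waiting longer after higher cells. For $Q\in\mathcal{P}_t$ put
\begin{equation*}
T(Q)\coloneqq\max\left(T,\lceil a^{-1}\log H^*(Q)\rceil\right).
\end{equation*}
This equals $T$ if $Q$ is low. Let $Q'$ be the cell of $\mathcal{P}_{t+T(Q)}$ containing a random point of $Q$.

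\step{The height after one step.}
By \ref{F1} we always have $H^*(Q')\leq e^{2T(Q)}$. Combined with \eqref{eq:tail}, this gives a bound that does not depend on $Q$:
\begin{equation}\label{eq:uniform-tail}
\PP_Q\left(H^*(Q')>K\right)\ll M^5K^{-a/2}\qquad\textrm{for all }K\geq1.
\end{equation}
Let $\theta\coloneqq\kappa\eps(1-CT^{-a})$, where $C$ is a large constant. Define $\Phi(Q)\coloneqq1$ if $Q$ is low, and $\Phi(Q)\coloneqq2e^{\theta T(Q)}$ otherwise. Since $\theta T$ is small, $\Phi\ll(H^*)^{a/4}$. Integrating \eqref{eq:uniform-tail} we obtain
\begin{equation}\label{eq:high}
\EE_Q\left(\Phi(Q')\one_{Q'\textrm{ is not low}}\right)\ll M^5e^{-a^2L/8}.
\end{equation}
In particular the left hand side is at most $\eps^2$.

\step{A supermartingale.}
For $A$ uniform in $Q_0$ define inductively $t_{k+1}\coloneqq t_k+T(Q_k)$, and let $Q_{k+1}$ be the cell of $\mathcal{P}_{t_{k+1}}$ containing $A$. Set
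\begin{equation*}
Y_k\coloneqq e^{\theta t_k}\,\Phi(Q_k)\,\one_{Q_k\cap E\neq\emptyset}.
\end{equation*}
We check that $\EE(Y_{k+1}\mid Q_0,\dots,Q_k)\leq Y_k$. We may assume that $Q_k$ meets $E$.

If $Q_k$ is not low, \eqref{eq:high} bounds the conditional expectation by $e^{\theta t_{k+1}}(1+\eps^2)\leq Y_k$. Suppose that $Q_k$ is low. By Lemma \ref{lem:thicken}, the cell $Q_{k+1}$ misses $E$ whenever $A$ lies in the union of Proposition \ref{prop:block}. The conditional expectation is therefore at most
\begin{equation*}
e^{\theta(t_k+T)}\left(1-\kappa\eps T\left(1-O(T^{-a})\right)+\eps^2\right)\leq e^{\theta(t_k+T)}(1-\theta T)\leq Y_k,
\end{equation*}
provided $C$ is large enough.

\step{Stopping at time $t$.}
Let $k$ be the first index with $t_{k+1}>t$. It is a bounded stopping time, because $t_{k+1}$ is determined by $Q_k$. If $A\in E_t$ then $Q_k$ meets $E$, and $Y_k\geq e^{\theta(t-T)}$ whether or not $Q_k$ is low. Optional stopping gives $\PP_{Q_0}(E_t)\leq Y_0e^{-\theta(t-T)}$.
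\end{proof}

\begin{cor}\label{cor:upper}
For every $\eps'>\eps^+$
\begin{equation*}
\dim_P\Bad_\beta(\eps')\leq mn-\frac{\kappa\eps}{\lambda}\left(1+O(T^{-a})\right).
\end{equation*}
\end{cor}
\begin{proof}
The shortest side of a cell of $\mathcal{P}_t$ is comparable to $e^{-\lambda t}$, and $E_t$ is tiled by dyadic cubes with this side. Their number is at most a constant times $e^{(\lambda mn-\theta)t}$, where the constant does not depend on $t$. So the upper box dimension of $E$ is at most $mn-\theta/\lambda$. Countably many such sets $E$ cover $\Bad_\beta(\eps')$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
\begin{prop}\label{prop:lower}
For every non-empty open set $\Omega\subset\Mat$
\begin{equation*}
\dim_H\left(\Bad_\beta(\eps^-)\cap\Omega\right)\geq mn-\frac{\kappa\eps}{\lambda}\left(1+O(T^{-a/2})\right).
\end{equation*}
\end{prop}
\begin{proof}
We choose a random nested sequence of cells that avoids the holes. At each step the entries other than $A_{11}$ are chosen first and almost uniformly. The entry $A_{11}$ then does nearly all of the avoiding. Put $\xi\coloneqq T^{-a/2}$.

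\step{Safe cells.}
A \emph{child} of $Q\in\mathcal{P}_t$ is a cell of $\mathcal{P}_{t+T}$ contained in $Q$. For $t\geq L$ define
\begin{equation*}
\pi(Q)\coloneqq\sum_{|j-t|<L}\EE_QX_j.
\end{equation*}
Call $Q$ \emph{safe} if it is low and $\pi(Q)\leq\xi^2$.

Let $Q'$ be a uniformly random child of a low cell $Q$. Lemma \ref{lem:cusp}(a) gives
\begin{equation}\label{eq:pending}
\EE_Q\,\pi(Q')\ll\eps L\leq\eps T\xi^4.
\end{equation}
By Markov's inequality and \eqref{eq:tail},
\begin{equation}\label{eq:unsafe}
\PP_Q(Q'\textrm{ is not safe})\ll\eps T\xi^2.
\end{equation}
Every cell contains a low cell, by \eqref{eq:tail} with $\ell$ large. So we can fix a safe cell $Q_0\in\mathcal{P}_{t_0}$ whose closure lies in $\Omega$.

\step{Discarded children.}
Let $Q\in\mathcal{P}_t$ be safe. Discard a child of $Q$ if it is not safe, or if it is contained in $R(v)$ for some $v\in V_j$ with $t-L<j\leq t+T-L$. Let $D$ be the union of the discarded children. By Proposition \ref{prop:block} and \eqref{eq:unsafe},
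\begin{equation}\label{eq:D}
\PP_Q(D)\leq\pi(Q)+\kappa\eps T\left(1+O(\xi^2)\right).
\end{equation}

Let $D_1$ be the union of the sets $R(v)\cap\{H_j\leq T\}$, taken over $t+L\leq j\leq t+T-L$ and over $v=(p,q)\in V_j$ with $|q_1|>e^{s_1j}/T$. Lemma \ref{lem:cusp}(b), the second claim of Lemma \ref{lem:first} and \eqref{eq:unsafe} show that
\begin{equation}\label{eq:D2}
\PP_Q(D\setminus D_1)\leq\pi(Q)+O(\eps T\xi^2).
\end{equation}
The set $D_1$ is thin in the direction of $A_{11}$. Indeed, a cell of $\mathcal{P}_j$ with $H\leq T$ meets $O(T^d)$ holes of generation $j$. In the coordinates of this cell, those used in $D_1$ have $|y_1|>1/T$. When the other entries are fixed, each of them confines $B_{11}$ to an interval of length at most $2T\eps^{r_1}$. Summing over $j$, we see that on every segment crossing $Q$ in the direction of $A_{11}$ the set $D_1$ has relative measure $O(T^{d+2}\eps^{r_1})$. This is less than $\xi/2$.

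Group the children into \emph{columns}: two children are in the same column if their intervals agree for all entries except possibly $A_{11}$. Let $f$ be the proportion of discarded children in a column, and call the column \emph{good} if $f\leq\xi$. In any other column $D\setminus D_1$ has relative measure at least $\xi/2$. By \eqref{eq:D2}, the proportion $z(Q)$ of columns that are not good satisfies
\begin{equation}\label{eq:columns}
z(Q)\leq2\pi(Q)/\xi+O(\eps T\xi)\leq3\xi.
\end{equation}
If $mn=1$ there is a single column, and \eqref{eq:columns} says that it is good.

\step{The random sequence.}
Put $t_k\coloneqq t_0+kT$. Given $Q_k\in\mathcal{P}_{t_k}$, choose a good column uniformly. Then choose $Q_{k+1}$ uniformly among the children in this column that were not discarded. Let $\nu$ be the law of the sequence $(Q_k)$, and let $f_k$ be the value of $f$ for the column chosen in $Q_k$. The probability of a step exceeds that of a uniform choice of child by the factor $e^{\varphi_k+\psi_k}$, where
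\begin{equation*}
\varphi_k\coloneqq-\log(1-f_k),\qquad\psi_k\coloneqq-\log(1-z(Q_k)).
\end{equation*}
We have $\varphi_k\leq(1+\xi)f_k$. Hence \eqref{eq:pending}, \eqref{eq:D} and \eqref{eq:columns} give
\begin{align*}
\EE_\nu\left(\pi(Q_{k+1})\mid Q_k\right)&\ll\eps T\xi^4,\\
\EE_\nu\left(\varphi_k\mid Q_k\right)&\leq(1+O(\xi))\left(\kappa\eps T+\pi(Q_k)\right),\\
\psi_k&\ll\pi(Q_k)/\xi+\eps T\xi.
\end{align*}
All these variables are bounded. Apply the strong law of large numbers for bounded martingale differences, first to $\pi(Q_k)$ and then to $\varphi_k$. We obtain a constant $C$ depending only on the weights, a set $G$ of sequences with $\nu(G)>0$, and a number $C_G$, such that on $G$ for all $K\geq0$
\begin{equation}\label{eq:costs}
\sum_{k<K}\varphi_k\leq\kappa\eps T(1+C\xi)K+C_G,\qquad\sum_{k<K}\psi_k\leq C\eps T\xi K+C_G.
\end{equation}

\step{The mass of a cube.}
Let $K$ be large and put $K'\coloneqq\lceil2\lambda/(r_m+s_n)\rceil K$. Let $\mathcal{C}$ be a dyadic cube whose side equals the $A_{11}$-side of the cells of $\mathcal{P}_{t_K}$. Every cell of $\mathcal{P}_{t_{K'}}$ is either contained in $\mathcal{C}$ or disjoint from it.

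We compare $\nu$ with another law $\nu_K$ on nested sequences $Q_0\supset\dots\supset Q_{K'}$. For $k<K$ it chooses a child of $Q_k$ uniformly. For $K\leq k<K'$ it first chooses a column uniformly among all columns. If $Q_k$ is safe and the column is good, it then chooses a child as $\nu$ does. Otherwise it chooses a child in the column uniformly.

Under $\nu_K$ the cell $Q_K$ is uniform in $Q_0$. Given $Q_K$, the projection of $Q_{K'}$ to the entries other than $A_{11}$ is uniform in the projection of $Q_K$. Therefore $\nu_K(Q_{K'}\subset\mathcal{C})\leq\vol(\mathcal{C})/\vol(Q_0)$. On a finite sequence of positive $\nu$-probability, the ratio of $\nu$ to $\nu_K$ is
\begin{equation*}
\exp\Big(\sum_{k<K}\varphi_k+\sum_{k<K'}\psi_k\Big).
\end{equation*}
Since $K'\ll K$, it follows from \eqref{eq:costs} that
\begin{equation}\label{eq:frostman}
\nu\left(G\cap\{Q_{K'}\subset\mathcal{C}\}\right)\leq e^{2C_G}\,\frac{\vol(\mathcal{C})}{\vol(Q_0)}\,\exp\big(\kappa\eps TK(1+O(\xi))\big).
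\end{equation}

Send each sequence to the common point of the closures of its cells. Let $F\subset\Omega$ be the compact set of points obtained from the sequences our rule can produce. The restriction of $\nu$ to $G$ pushes forward to a non-zero measure on $F$. The side of $\mathcal{C}$ is comparable to $e^{-\lambda(t_0+KT)}$, and a set of smaller diameter meets the closures of boundedly many such cubes. So \eqref{eq:frostman} and the mass distribution principle \cite[\S4.1]{Falconer} give
\begin{equation*}
\dim_HF\geq mn-\frac{\kappa\eps}{\lambda}(1+O(\xi))>mn-1.
\end{equation*}

\step{The limit set is badly approximable.}
Let $A\in F$. No cell in its sequence was discarded, and holes are open. By Lemma \ref{lem:thicken}, $A$ avoids $R_{\eps^-}(v)$ for every $v\in V$ of generation greater than $t_0-L$. Thus $A\in R_{\eps^-}(v)$ for only finitely many $v\in V$.

Every vector of $Z$ with non-zero second component has the form $cv$ with $v=(p,q)\in V$ and $|c|\geq1$, and $R_{\eps^-}(cv)\subset R_{\eps^-}(v)$. If $p+Aq\neq0$ then $A\in R_{\eps^-}(cv)$ only for bounded $c$. Hence $F$ is contained in the union of $\Bad_\beta(\eps^-)$ and the countably many proper affine subspaces $\{A\mid p+Aq=0\}$. These have dimension at most $mn-1$, so removing them does not lower the dimension of $F$.
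\end{proof}

\begin{thm}\label{thm:main}
There are $\eps_0>0$ and $C>0$, depending only on the weights, such that the following holds. Let $\beta\in\RR^d$ have order $N\in\mathbb{N}\cup\{\infty\}$ in $\RR^d/\ZZ^d$, let $\Omega\subset\Mat$ be open and non-empty, and let $0<\eps<\eps_0$. Then
\begin{equation*}
\left|\dim\left(\Bad_\beta(\eps)\cap\Omega\right)-mn+\frac{2^d\rho(N)}{r_1+s_1}\,\eps\right|\leq C\eps^{1+\eta},\qquad\eta=\frac{r_m^2s_n}{400d^3},
\end{equation*}
where $\dim$ is either the Hausdorff or the packing dimension.
\end{thm}
\begin{proof}
Apply Corollary \ref{cor:upper} with $\eps(1-\eps)$ in place of $\eps$, and Proposition \ref{prop:lower} with $\eps(1+2\eps)$ in place of $\eps$. The sets $\Bad_\beta(\eps)$ decrease with $\eps$, and $\dim_H\leq\dim_P$. Finally $T^{-a/2}\ll\eps^\eta$, because $160d^2(2d+1)\leq400d^3$.
\end{proof}

\begin{remark}
Rational shifts $\beta$ encode congruence conditions on $(p,q)$. Theorem \ref{thm:main} therefore also gives the dimension for homogeneous approximation by integer vectors in a fixed residue class.
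\end{remark}

\end{document}
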